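\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Gaussian Landau--Zener systems and the Kubo formula]{Landau--Zener transitions with Gaussian couplings\\ and the exactness of the Kubo formula}
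\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $N$-level Landau--Zener problem with independent complex Gaussian couplings. For every $N$ and every speed, the scattering matrix has, up to phases, exactly the law of a product of independent two-level Landau--Zener matrices. The mean transition probabilities are therefore those of an explicit random walk, whose variance obeys the Kubo formula at all speeds from the adiabatic to the linear response regime. A finite-time form of the conservation law of this walk then shows that a GUE Hamiltonian driven at any constant speed absorbs energy at the Kubo rate. This proves a conjecture made by Skvortsov in 2003, for time averages over all scales between a power of $\ln N$ and $o(\sqrt N)$ Heisenberg times.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation of linear level crossing}
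Let $N\geq2$, let $A$ be a Hermitian $N\times N$ matrix and let $B=\diag(b_1,\dots,b_N)$ with $b_1>\dots>b_N$. The \emph{multistate Landau--Zener system} is
\begin{equation}\label{eq}
i\partial_t\psi(t)=(A+tB)\psi(t),\qquad t\in\R .
\end{equation}
We denote its propagator by $U(t,t')$ and write $A=\diag(a)+Q$, where $a\in\R^N$ and $Q$ has zero diagonal. The functions $\ell_j(t)=a_j+b_jt$ are the \emph{lines} and the numbers $Q_{jk}$ are the \emph{couplings}.

\subsubsection{The scattering matrix}
Let $\Theta(t)$ be the diagonal matrix with entries
\[
\Theta_j(t)=a_jt+\frac{b_jt^2}{2}+\ln|t|\sum_{k\neq j}\frac{|Q_{jk}|^2}{b_j-b_k}.
\]
The unitary matrix $S=\lim_{t\to+\infty}e^{i\Theta(t)}U(t,-t)e^{-i\Theta(-t)}$ exists (see Subsection~\ref{sub:adiab}). We number the eigenvalues of $A+tB$, called \emph{levels}, from the bottom. Level $k$ follows line $k$ as $t\to-\infty$, and level $m$ follows line $N+1-m$ as $t\to+\infty$. The probability of a transition from level $k$ to level $m$ is thus
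\[
P_{mk}=|S_{N+1-m,k}|^2 .
\]

\subsubsection{The random model}
\begin{assumption}[Gaussian couplings]\label{hyp}
The vector $a$ is deterministic, and the $Q_{jk}$, $j<k$, are independent with density $\pi^{-1}e^{-|q|^2}$ on $\mathbb C$.
\end{assumption}

By a \emph{GUE matrix} we mean a Hermitian matrix with density proportional to $e^{-\tr A^2/2}$. Our results do not depend on $a$. By conditioning on the diagonal and by unitary invariance, they therefore apply when $A$ is a GUE matrix and $B$ is any Hermitian matrix with simple spectrum. We write $\varrho(E)=\frac1{2\pi}\sqrt{(4-E^2)_+}$ for the semicircle density.

\subsection{Classical quantities}
We set
\[
x_j=\frac{b_j}{2\pi},\qquad \delta=x_1-x_N,\qquad \Lambda_k=\sum_{j=1}^k(x_j-x_{N+1-j}),\qquad V_k=\Lambda_{k-1}+\Lambda_k .
\]

\subsubsection{Arrangements}
We call $c\in\R^N$ \emph{admissible} if the $M=N(N-1)/2$ crossing times of the lines $t\mapsto c_j+b_jt$ are distinct. This excludes finitely many hyperplanes. We then list the pairs $(j,k)$, $j<k$, in the order $e_1,\dots,e_M$ in which they cross.

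\subsubsection{Transfer matrices}
For $e=(j,k)$ and $q=|q|e^{i\phi}$, let $R_e(q)$ be the matrix which fixes the basis vectors of index other than $j,k$, and whose block of indices $(j,k)$ is
\[
\begin{pmatrix}\alpha&-\sqrt{1-\alpha^2}\,e^{i\phi}\\ \sqrt{1-\alpha^2}\,e^{-i\phi}&\alpha\end{pmatrix},
\qquad \alpha=\exp\Big(-\frac{\pi|q|^2}{b_j-b_k}\Big).
\]

\subsubsection{The walk}
\begin{defi}\label{def:walk}
Let $c$ be admissible. A walker starts on line $k$ and moves forward in time along the lines $c_j+b_jt$. When it reaches the crossing of two lines $j<l$, it keeps its line with probability $(x_j-x_l)/(1+x_j-x_l)$, and takes the other line otherwise. We denote by $X_n$ the rank of its line, counted from the bottom, just after the crossing $e_n$. In particular $X_0=k$.
\end{defi}

The steps of this walk are the rational $R$-matrices of Yang \cite{Yan}.

\subsection{Energy diffusion and aim of the study}
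For $N=2$, System \eqref{eq} was solved by Landau and Zener \cite{Lan,Zen}. For $N\geq3$, the paths that join two lines interfere and no general formula is known. A few entries of $S$ have an explicit modulus \cite{BE}, and complete solutions exist when the parameters satisfy special algebraic relations (see \cite{DO,CSS,SY}). In the other cases one often multiplies two-level probabilities as if the crossings were independent. This is only an approximation, and it has no justification when the crossings overlap.

They overlap strongly in the model of dissipation studied by Wilkinson \cite{Wil}, where $H(t)$ is a large random matrix. Let $\rho$ be the density of levels, and let $u^2$ be the variance of the off-diagonal entries of $\dot H$ in the eigenbasis of $H$. When the dimensionless speed $\rho^2u$ is large, linear response theory (the \emph{Kubo formula}) predicts the rates
\begin{equation}\label{kubo}
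2\pi\rho^3u^2\quad\text{for the variance of the level number},\qquad \pi\rho^2u^2\quad\text{for the energy of a Fermi sea}.
\end{equation}
When $\rho^2u$ is small, dissipation comes instead from rare Landau--Zener transitions. For real symmetric matrices, Wilkinson found in this regime a rate proportional to $u^{3/2}$. For the GUE he found \eqref{kubo} again, with the same constant.

Skvortsov \cite{Skv} conjectured that, for the GUE, the Kubo formula is exact at every speed. His evidence was the vanishing of the one-loop and two-loop corrections in a formal expansion at large speed. Ivanov and Skvortsov \cite{IS} checked that the four-loop correction vanishes too. To our knowledge, nothing has been established at intermediate speeds, even formally.

The aim of this article is to solve \eqref{eq} under Assumption~\ref{hyp}, and to prove the conjecture by means of the conservation law that this solution reveals.

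\subsection{Main results}
Let $\mathcal F$ be the set of continuous functions $F$ on the unitary group such that $F(DSD')=F(S)$ for all diagonal unitary $D,D'$. It contains the continuous functions of the probabilities $P_{mk}$.

\begin{theorem}[Exact law]\label{th:law}
Let Assumption~\ref{hyp} hold and let $c$ be admissible. For all $F\in\mathcal F$,
\[
\E\,F(S)=\E\,F\big(R_{e_M}(Q_{e_M})\cdots R_{e_1}(Q_{e_1})\big).
\]
In particular, $\E P_{mk}=\mathbb P(X_M=m\mid X_0=k)$. The probability $1-P_{11}$ of leaving the ground state has density $\delta p^{\delta-1}$, $p\in(0,1)$.
\end{theorem}

No parameter is small here, and the lines $\ell_j$ may all pass through one point.

\begin{theorem}[Diffusion during a sweep]\label{th:sweep}
Let Assumption~\ref{hyp} hold and set $\Sigma_k=\sum_m(m-k)^2\,\E P_{mk}$.
\begin{enumerate}
\item For all $N$, $B$ and $k$, we have $\big|\sqrt{\Sigma_k}-\sqrt{V_k}\big|\leq2\delta$.
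\item Along any sequence of data $(N,B,k)$ with $V_k/(1+\delta^2)\to\infty$, the law of $(m-k)/\sqrt{V_k}$ under the weights $\E P_{mk}$ tends to the standard normal law.
\item Let $A,B_0$ be independent GUE matrices, let $B=vB_0$ with $0<v=o(\sqrt N)$, and let $\E$ act on $A$. If $N\to\infty$ and $k/N\to\int_{-2}^E\varrho$ with $|E|<2$, then
\[
\frac{\Sigma_k}{vN^{3/2}}\longrightarrow\frac{8\pi}{3}\varrho(E)^3\quad\text{in probability}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $H(t)=A+vtB_0$, we have $\rho=\sqrt N\varrho(E)(1+v^2t^2)^{-1/2}$ and $u^2=v^2/(1+v^2t^2)$. The integral over $\R$ of the first rate in \eqref{kubo} is $\frac{8\pi}3vN^{3/2}\varrho(E)^3$, which is the value in (3). The dimensionless speed at $t=0$ is of order $Nv$. It may tend to $0$, to $\infty$, or to any number in between.
\end{remark}

Our last result concerns constant speed, in the model for which the conjecture is stated in \cite{Skv}. Let $A,B$ be independent GUE matrices, let $\kappa>0$, and set
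\begin{equation}\label{circle}
H(t)=\sqrt N\,(A\cos\omega t+B\sin\omega t),\qquad \omega=\frac{\kappa}{\sqrt N}.
\end{equation}
Then $u=\kappa$, and $\rho=1/\pi$ at energy $0$, so that the Heisenberg time $2\pi\rho$ is of order one. Let $i\dot\Psi=H\Psi$ with $\Psi(0)=I$, and let $\Pi=\one_{H(0)<0}$ be the half-filled Fermi sea. The mean absorbed energy is
\[
W(t)=\E\tr\big(H(t)\Psi(t)\Pi\Psi(t)^*\big)-\E\tr\big(H(0)\Pi\big),
\]
and \eqref{kubo} predicts the rate $\kappa^2/\pi$.

\begin{theorem}[The Kubo formula at every speed]\label{th:kubo}
Let $\kappa>0$. There is $C_0$ such that, for every sequence $T=T_N$ with $T\geq(\ln N)^{C_0}$ and $T=o(\sqrt N)$,
\[
\lim_{N\to\infty}\frac2{T^2}\int_0^TW(t)\dd t=\frac{\kappa^2}{\pi}.
\]
\end{theorem}

\begin{remark}
The upper bound on $T$ says that the time is short compared with the period of the drive. The lower bound and the time average come from our estimates. In particular, we do not treat the iterated limit in which $N\to\infty$ at fixed $T$ and then $T\to\infty$.
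\end{remark}

\subsection{Ideas of the proof and organization of the article}

\subsubsection{Separated crossings and their phases}
One step of our proof parallels the work of Curely \cite{Cur} on wave packets near a conical intersection, which builds on \cite{FGH}. There, a gap of size $\cO(\sqrt\varepsilon)$ is crossed, uniformly down to a vanishing gap, by matching the adiabatic solution with the Landau--Zener asymptotics. All the phases created by the matching are kept, including the divergent logarithmic ones, and their dependence on the gap is explicit.

Replacing $a$ by $a+sc$ in \eqref{eq}, and setting $\varepsilon=s^{-2}$ and $t=st'$, gives
\[
i\varepsilon\partial_{t'}\psi=\big(\diag(c)+t'B+\sqrt\varepsilon A\big)\psi .
\]
This is a succession of $M$ such passages. The factorization of $S$ over separated avoided crossings is classical (see \cite{Hag,CLP}). As in \cite{Cur}, we keep track of the phases. In Section~\ref{sec:gap} we find that they depend on the couplings only through their moduli. Although they diverge, they are then absorbed exactly by the uniform arguments of the $Q_{jk}$.

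\subsubsection{Separating the crossings}
In Section~\ref{sec:def}, we move $a$ to $a+sc$ along an isomonodromic deformation in the sense of \cite{JMU}. It changes $Q$ in a complicated way, but it preserves both $F(S)$ and the Gaussian measure. The asymptotic result of Section~\ref{sec:gap} thus becomes exact. A zero curvature equation is used to separate the crossings of integrable models in \cite{SY}. The symplectic nature of isomonodromic deformations \cite{Boa} and the product coordinates of \cite{Lu} also suggest such a statement. We do not use these results.

\subsubsection{The conservation law}
In Section~\ref{sec:walk}, we show that the rank of the walker plus the number $x_j$ attached to its line is a martingale. This leads to Theorem~\ref{th:sweep}. Summed over a Fermi sea, the same law gives the mean number of \emph{inversions}, that is, of pairs formed by an empty level and an occupied level above it. In Section~\ref{sec:const}, we obtain a finite-time counterpart of this law by Gaussian integration by parts. It counts inversions through the sign of a frequency in time. Comparing frequencies with energies proves Theorem~\ref{th:kubo}.

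\section{Analysis of the classical walk}\label{sec:walk}

\begin{prop}\label{prop:walk}
Let $X_0=k$ and $\Delta=X_M-k$. Then $|(\E\Delta^2)^{1/2}-V_k^{1/2}|\leq2\delta$. Moreover, $\Delta/\sqrt{V_k}$ is asymptotically standard normal when $V_k/(1+\delta^2)\to\infty$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
Only differences of the $x_j$ matter, so we assume $x_N=0$. Let $x$ be the number attached to the line of the walker, and set
\[
Y=X+x,\qquad g=x+2\sum_{\text{lines $i$ below the walker}}x_i .
\]
These quantities change only at crossings visited by the walker. Consider such a crossing of lines $j<l$, and let $r=x_j-x_l$. Just before it, line $j$ lies immediately below line $l$. The increments are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{move}&\text{probability}&Y&g&x^2\\ \hline
j\to j&r/(1+r)&1&2x_l&0\\
j\to l&1/(1+r)&-r&-r&x_l^2-x_j^2\\
l\to l&r/(1+r)&-1&-2x_j&0\\
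l\to j&1/(1+r)&r&-r&x_j^2-x_l^2
\end{array}
\]
Hence $Y$ is a martingale, and its predictable quadratic variation $\langle Y\rangle$ increases by $r$. In each row, the increment of $Z=\langle Y\rangle+g+x^2$ is $x_j+x_l$ times that of $Y$. So $Z$ is a martingale too.

Let $x_m^+=x_{N+1-m}$, and let $g^+(m)$ be the final value of $g$ when $X_M=m$. Then $g_0-g^+(k)=V_k$. Put
\[
d=x_k-x_k^+,\qquad \xi=x^+_{X_M}-x_k^+,\qquad \Gamma=g^+(X_M)-g^+(k)-2x_k^+\Delta .
\]
Since $g^+(m+1)-g^+(m)=x_m^++x_{m+1}^+$ and $x^+_m$ is increasing, we have $0\leq\Gamma\leq2\Delta\xi$. Also $|d|,|\xi|\leq\delta$ and $Y_M-Y_0=\Delta+\xi-d$. The first martingale gives $\E(\Delta+\xi)=d$ and $\E\langle Y\rangle_M=\E(\Delta+\xi)^2-d^2$. Substituting these in $\E Z_M=Z_0$, we obtain
\[
\E\big[(\Delta+\xi)^2+\Gamma+\xi^2\big]=V_k+2d^2 .
\]
The bracket lies between $\Delta^2$ and $(|\Delta|+2\delta)^2$, which proves the first assertion.

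Next, $\E(Z_M-Z_0)^2\leq4\delta^2\,\E(Y_M-Y_0)^2$ and $|g_M-g^+(k)|\leq2\delta|\Delta|$. Therefore $\langle Y\rangle_M=V_k+\cO(\delta\sqrt{V_k}+\delta^2)$ in $L^2$. If $V_k/(1+\delta^2)\to\infty$, the martingale $(Y-Y_0)/\sqrt{V_k}$ has increments tending uniformly to $0$, and its predictable quadratic variation tends to $1$ in probability. Its final value is then asymptotically standard normal \cite[Chapter~3]{HH}. It differs from $\Delta/\sqrt{V_k}$ by at most $2\delta/\sqrt{V_k}$.
\end{proof}

\section{Passing through the gap regions}\label{sec:gap}

In this section, $B$ and $Q$ are fixed and the constants may depend on them. We write $L(t)=\diag(\ell_j(t))$ and $H=L+Q$. For a matrix $X$ with zero diagonal, $\mathcal JX$ is the matrix with zero diagonal and entries $X_{jk}/(\ell_k-\ell_j)$. Thus $[L,\mathcal JX]=-X$.

\subsection{Adiabatic propagation}\label{sub:adiab}
Let $d(t)=\min_{j\neq k}|\ell_j(t)-\ell_k(t)|$, and let $L_1(t)$ be the diagonal matrix with entries $\sum_{k\neq j}|Q_{jk}|^2/(\ell_j-\ell_k)$.

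\begin{lemma}\label{lem:adiab}
If $d\geq d_0\geq1$ on $[t',t]$, then
\[
U(t,t')=\exp\Big(-i\int_{t'}^t(L+L_1)\Big)+\cO(d_0^{-1}),
\]
uniformly in $a$, $t$ and $t'$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:adiab}]
Let $T_1=\mathcal JQ$. The diagonal part of $QT_1$ is $L_1$, so we may set $T_2=\mathcal J(QT_1-L_1)$ and $T=I+T_1+T_2$. Then $T=I+\cO(d^{-1})$, $\dot T=\cO(d^{-2})$ and
\[
HT-T(L+L_1)=QT_2-(T_1+T_2)L_1=\cO(d^{-2}).
\]
The derivative of $U(t',t)T(t)\exp(-i\int_{t'}^t(L+L_1))$ is therefore $\cO(d^{-2})$. Each $\ell_j-\ell_k$ is affine with nonzero slope and has modulus at least $d_0$ on $[t',t]$. Hence $\int_{t'}^td^{-2}=\cO(d_0^{-1})$.
\end{proof}

Since $L+L_1-\dot\Theta=\cO(t^{-2})$ at infinity, the lemma and the Cauchy criterion show that $S$ exists. Moreover,
\begin{equation}\label{FS}
F(S)=\lim_{t\to+\infty}F(U(t,-t))\qquad\text{for all }F\in\mathcal F .
\end{equation}

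\subsection{The Landau--Zener model}
Consider the Hamiltonian $\left(\begin{smallmatrix}\beta t/2&q\\ \bar q&-\beta t/2\end{smallmatrix}\right)$ with $\beta>0$, and let $S_2(q)$ be its scattering matrix. By Lemma~\ref{lem:adiab}, its propagator from $-r$ to $r$ is
\begin{equation}\label{LZ}
e^{-i\vartheta}S_2(q)e^{i\vartheta}+\cO(r^{-1}),\qquad \vartheta=\Big(\frac{\beta r^2}4+\frac{|q|^2}{\beta}\ln r\Big)\diag(1,-1).
\end{equation}
The Landau--Zener formula \cite{Zen} states that the diagonal entries of $S_2(q)$ have modulus $e^{-\pi|q|^2/\beta}$. Being unitary, $S_2(|q|)$ is thus the real rotation with this cosine, multiplied on both sides by diagonal unitary matrices. Conjugation by $\diag(e^{i\phi},1)$ changes the coupling $|q|$ into $q=|q|e^{i\phi}$. Consequently, when $\beta=b_j-b_k$, the main term of \eqref{LZ} is the block of $R_{(j,k)}(q)$, multiplied on both sides by diagonal unitary matrices which depend on $q$ only through $|q|$.

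\subsection{The outgoing state}
We write $S(a,Q)$ for the scattering matrix of \eqref{eq}.

\begin{prop}\label{prop:sep}
Let Assumption~\ref{hyp} hold, let $c$ be admissible and let $F\in\mathcal F$. Then
\[
\lim_{s\to+\infty}\E\,F\big(S(a+sc,Q)\big)=\E\,F\big(R_{e_M}(Q_{e_M})\cdots R_{e_1}(Q_{e_1})\big).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Fix $Q$. For large $s$, the lines with intercepts $a+sc$ cross in the order $e_1,\dots,e_M$, at times $t_1<\dots<t_M$ whose mutual distances are of order $s$. The gap regions are the intervals $I_n=[t_n-\sqrt s,t_n+\sqrt s]$.

Outside these intervals, Lemma~\ref{lem:adiab} applies with $d_0$ of order $\sqrt s$. On each component, the propagator is thus, up to $\cO(s^{-1/2})$, a diagonal unitary matrix which depends on $Q$ only through the moduli $|Q_{jk}|$.

On $I_n$, let $Q^{(n)}$ be the part of $Q$ which couples the two lines of $e_n$. Every other difference $|\ell_j-\ell_k|$ is at least of order $s$. The matrix $T=I+\mathcal J(Q-Q^{(n)})$, with zero entries at the pair $e_n$, therefore satisfies
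\[
T-I=\cO(s^{-1}),\qquad \dot T=\cO(s^{-2}),\qquad HT-T(L+Q^{(n)})=\cO(s^{-1}).
\]
Across $I_n$, the propagators of $H$ and of $L+Q^{(n)}$ thus differ by $\cO(s^{-1/2})$. The second one is given by \eqref{LZ} with $r=\sqrt s$, up to phases independent of $Q$.

Multiplying these approximations and using \eqref{FS}, we get
\[
F\big(S(a+sc,Q)\big)=F\big(R_{e_M}(Q_{e_M})D_{M-1}\cdots D_1R_{e_1}(Q_{e_1})\big)+o(1),
\]
where the $D_n$ are diagonal, unitary, and depend only on $s$ and on the moduli. For a diagonal unitary $D$, we have $D^{-1}R_{(j,k)}(q)D=R_{(j,k)}(qD_{kk}/D_{jj})$. Moving all the $D_n$ to the left, we rewrite the main term as
\[
F\big(R_{e_M}(z_MQ_{e_M})\cdots R_{e_1}(z_1Q_{e_1})\big),
\]
where $|z_n|=1$ and $z_n$ depends only on $s$ and on the moduli. Given the moduli, the arguments of the $Q_e$ are independent and uniform. The conditional expectation of the main term is therefore unchanged if every $z_n$ is replaced by $1$. We conclude by dominated convergence, first in the arguments and then in the moduli.
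\end{proof}

\section{Deformation of the couplings}\label{sec:def}

\subsection{The flow}
Let $c\in\R^N$ and $C=\diag(c)$. We attach to $A$ the matrices $Z$ and $K_0=[Z,C]$, with zero diagonal and entries
\[
Z_{jk}=\frac{Q_{jk}}{b_k-b_j},\qquad (K_0)_{jk}=r_{jk}Q_{jk},\qquad r_{jk}=r_{kj}=\frac{c_j-c_k}{b_j-b_k}.
\]
The matrix $K_0$ is Hermitian, so the equation
\begin{equation}\label{flow}
\partial_sA=C+i[A,K_0]
\end{equation}
preserves Hermitian matrices.

\begin{prop}\label{prop:flow}
The solutions of \eqref{flow} are global and have the form $\diag(a+sc)+Q(s)$. The map $Q(0)\mapsto Q(s)$ preserves the Gaussian measure of Assumption~\ref{hyp}. For $F\in\mathcal F$, the number $F(S(a+sc,Q(s)))$ does not depend on $s$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
The diagonal of $[A,K_0]$ vanishes because $r$ is symmetric. Hence $a(s)=a+sc$ and, for $j\ne k$,
\[
\partial_sQ_{jk}=i\big(a_j(s)-a_k(s)\big)r_{jk}Q_{jk}+i\sum_{l\neq j,k}(r_{lk}-r_{jl})Q_{jl}Q_{lk}.
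\]
The first term rotates $Q_{jk}$, and the second involves neither $Q_{jk}$ nor its conjugate. This vector field is therefore divergence free. Moreover $\partial_s\tr A^2=2\tr(AC)=\partial_s|a(s)|^2$, so $\tr Q^2$ is constant. The flow is thus global, and it preserves Lebesgue measure and the density $e^{-\tr Q^2/2}$.

Set $H=A(s)+tB$ and $K=tC+K_0(s)$. Since $[B,K_0]=[C,A]$, Equation \eqref{flow} is the zero curvature condition
\[
\partial_sH-\partial_tK+i[K,H]=0 .
\]
Let $G$ solve $i\partial_sG=KG$ with $G(t,0)=I$. The propagators in $t$ at the parameters $s$ and $0$ are then related by
\[
U_s(t,-t)=G(t,s)\,U_0(t,-t)\,G(-t,s)^{-1}.
\]
As $K_0=[Z,C]$, we have
\[
(i\partial_s-K)\big((I+Z/t)e^{-istC}\big)=t^{-1}(i\partial_sZ-K_0Z)e^{-istC}.
\]
By Duhamel's formula, $G(t,s)=e^{-istC}+\cO(|t|^{-1})$ for fixed $s$. The main term is diagonal and unitary, so the last assertion follows from \eqref{FS}.
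\end{proof}

\subsection{The exact law and its consequences}

\begin{proof}[Proof of Theorem~\ref{th:law}]
By Proposition~\ref{prop:flow}, $\E F(S(a,Q))=\E F(S(a+sc,Q))$ for all $s$. Letting $s\to+\infty$ and applying Proposition~\ref{prop:sep} gives the first assertion.

If $\gamma$ is a diagonal matrix and $e=(j,l)$, then $\E[R_e(Q_e)\gamma R_e(Q_e)^*]$ is diagonal, because the argument of $Q_e$ is uniform. Its diagonal is obtained from that of $\gamma$ by one step of the walk, since
\[
\E\,\alpha^2=\int_0^\infty e^{-y/(x_j-x_l)}e^{-y}\dd y=\frac{x_j-x_l}{1+x_j-x_l}.
\]
The factors are independent, so the formula for $\E P_{mk}$ follows by induction.

Finally, choose $c$ so that lines $1$ and $N$ cross below all the others. This crossing is then the first one on line $1$ and the last one on line $N$. The $(N,1)$ entry of the product is thus that of $R_{(1,N)}(Q_{1N})$. Hence $1-P_{11}$ has the law of $e^{-|Q_{1N}|^2/\delta}$, which has the stated density.
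\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sweep}]
Points (1) and (2) follow from Theorem~\ref{th:law} and Proposition~\ref{prop:walk}. The empirical spectral measure of $B_0/\sqrt N$ tends to $\varrho$ and its extreme eigenvalues tend to $\pm2$, in probability \cite[Chapter~2]{AGZ}. Hence $\delta/(v\sqrt N)\to2/\pi$ and
\[
\frac{V_k}{vN^{3/2}}\longrightarrow\frac2\pi\int_{|E|}^2y\varrho(y)\dd y=\frac{8\pi}3\varrho(E)^3 .
\]
The ratio $\delta^2/V_k$ is of order $v/\sqrt N$ and tends to $0$, so (3) follows from (1).
\end{proof}

\section{Driving at constant speed}\label{sec:const}

We now prove Theorem~\ref{th:kubo}. This section has its own notation, and $H$ is given by \eqref{circle}.

For matrices, $\langle X,Y\rangle=\tr X^*Y$, $\|X\|$ is the Hilbert--Schmidt norm and $\nn{X}_p=(\E\|X\|^p)^{1/p}$. We write $X\lesssim Y$, or $X=\tO(Y)$, if $|X|\leq C(\ln N)^CY$. The constants $C$ and $c>0$ depend only on $\kappa$ and on fixed cut-off functions. We set $D=i\partial_t$. The \emph{spectrum} of a function of $t$ is the support of its Fourier transform, with the convention that $e^{-iEt}$ has spectrum $\{E\}$.

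For each $t$, the matrices $H(t)/\sqrt N$ and $\dot H(t)/\kappa$ are independent GUE matrices. Let $E_1<\dots<E_N$ be the eigenvalues of $H(t)$. Outside an event whose probability is smaller than any power of $1/N$, we have
\begin{equation}\label{rigid}
\max_m|E_m|\leq3N,\qquad \Big|\#\{m:E_m\in J\}-N\int_{J/N}\varrho\Big|\lesssim1\quad\text{for all intervals }J .
\end{equation}
Indeed, for one interval, a deviation larger than $y$ has probability at most $CN^Ce^{-cy^c}$ \cite{TV}, and it suffices to consider intervals with integer endpoints. The first bound follows from Gaussian concentration \cite{AGZ}, which also bounds all moments of $\max_m|E_m|/N$. Our random quantities are bounded by polynomials in $N$, $\|A\|$ and $\|B\|$. The exceptional events therefore contribute negligibly to all expectations, and we use \eqref{rigid} without further comment.

\subsection{Energy and inversions}
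Let $u_m$ be normalized eigenvectors of $H(t)$ and $n_m=|\Pi\Psi(t)^*u_m|^2\in[0,1]$ the occupation numbers. Set $x_m=n_m$ if $E_m\geq0$ and $x_m=1-n_m$ otherwise. We define
\[
\cW(t)=\sum_m|E_m|x_m,\qquad \cI(t)=\sum_{m<m'}(1-n_m)n_{m'} .
\]
Since $H(t)$ and $H(0)$ have the same law, $W=\E\cW\geq0$. Splitting the sum at $|E_m|=1+\sqrt{\cW}$ gives
\begin{equation}\label{count}
\sum_mx_m\lesssim1+\sqrt{\cW}.
\end{equation}

\begin{lemma}\label{lem:inv}
Let $\nu(E)=N\int_0^{|E|/N}\varrho$. Then $\E\cI=\E\sum_m\nu(E_m)x_m+\tO(1+\sqrt W)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
Write $1-n_m=\one_{E_m\geq0}+\xi_m$, so that $|\xi_m|=x_m$. Let $\nu_m$ be the number of eigenvalues strictly between $0$ and $E_m$. Expanding the product, we find
\[
\cI=\sum_m\nu_mx_m-\frac12\Big(\sum_m\xi_m\Big)^2+\frac12\sum_m\xi_m^2 .
\]
Here $\sum\xi_m$ is the difference between the numbers of negative eigenvalues of $H(t)$ and of $H(0)$. By \eqref{rigid}, it is $\tO(1)$, and so is $\nu_m-\nu(E_m)$. We conclude with \eqref{count}.
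\end{proof}

For $0<\zeta<1$, we have
\begin{equation}\label{nu}
\frac{|E|}6\leq\nu(E)\leq\frac{|E|}\pi\ \text{ if }|E|\leq3N,\qquad \nu(E)\geq(1-\zeta)\frac{|E|}\pi\ \text{ if }|E|\leq\zeta N .
\end{equation}

\subsection{Two preliminary estimates}

\begin{lemma}[A priori bound]\label{lem:apriori}
For $t\geq0$, we have $W(t)\lesssim(1+t)^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Let $1\leq y\leq3N$ and $G=(H-iy)^{-1}$, and define $Z$ by $[H,Z]+iZ=\dot G$. Then
\begin{equation}\label{corr}
\partial_t\big(\Psi^*(G+iZ)\Psi\big)=i\Psi^*(Z+\dot Z)\Psi .
\end{equation}
Moreover $[H,\dot Z]+i\dot Z=\ddot G-[\dot H,Z]$, with $\ddot G=2G\dot HG\dot HG+\omega^2GHG$. We work in the eigenbasis of $H(t)$ and set $g_a=|E_a-iy|^{-1}$ and $d_{ab}=|E_a-E_b+i|$. We obtain $|Z_{ab}|=g_ag_b|\dot H_{ab}|/d_{ab}$ and
\[
d_{ab}|\dot Z_{ab}|\leq\sum_l|\dot H_{al}\dot H_{lb}|\Big(2g_ag_bg_l+\frac{g_bg_l}{d_{bl}}+\frac{g_ag_l}{d_{al}}\Big)+\one_{a=b}\,\omega^2|E_a|g_a^2 .
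\]
By \eqref{rigid}, $\sum_lg_l\lesssim1$ and $\sum_ld_{al}^{-1}\lesssim1$. The resolvent identity gives $g_l/d_{al}\leq g_a(d_{al}^{-1}+g_l)$. Given $H(t)$, the entries of $\dot H$ are Gaussian with variance $\kappa^2$. By Minkowski's inequality, the conditional second moments of $Z_{ab}$ and $\dot Z_{ab}$ are therefore $\lesssim(g_a^4+g_b^4)/d_{ab}^2$. Since $\sum_ag_a^4\lesssim y^{-3}$, integrating \eqref{corr} yields
\[
\E\,\|G(t)\Psi(t)-\Psi(t)G(0)\|^2\lesssim(1+t)^2y^{-3}.
\]
If $y\leq|E|\leq2y$ and $E'$ has the opposite sign, then $|(E-iy)^{-1}-(E'-iy)^{-1}|\geq1/(3y)$. Expanding the norm in the eigenbases of $H(t)$ and $H(0)$, we deduce that $\E\sum_{y\leq|E_m|\leq2y}|E_m|x_m\lesssim(1+t)^2$. We sum over dyadic values of $y$. The levels with $|E_m|\leq1$ contribute $\tO(1)$.
\end{proof}

\begin{lemma}[Frequency and energy]\label{lem:freq}
Let $y\geq1$. Let $\varphi$ be smooth, supported in an interval of length at most $Cy$, and such that $|\varphi^{(n)}|\leq C_ny^{-n}$ for all $n$. Then, uniformly in $t\in\R$,
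\[
\nn{(\varphi(D)\Psi)(t)-\varphi(H(t))\Psi(t)}_4\lesssim y^{-1}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:freq}]
Let $G=(H-z)^{-1}$ and $r=|\im z|>0$. Given $H(t)$, the matrix $\dot G=-G\dot HG$ is Gaussian and its second moment is $\kappa^2(\tr G^*G)^2$. By \eqref{rigid}, $\nn{\dot G}_4\lesssim r^{-1}+r^{-2}$. We have $(D-z)(G\Psi)=\Psi+i\dot G\Psi$. On bounded functions, $(D-z)^{-1}$ is the convolution with a kernel of $L^1$ norm $1/r$. Hence
\[
\nn{(D-z)^{-1}\Psi-G\Psi}_4\lesssim r^{-2}+r^{-3}.
\]
We apply the Helffer--Sj\"ostrand formula $\varphi(E)=\frac1\pi\int\bar\partial\widetilde\varphi(z)(E-z)^{-1}\dd^2z$ (see \cite[Chapter~8]{DS}) to $D$ and to $H(t)$. The extension $\widetilde\varphi$ can be chosen supported in a square of side $Cy$, with $|\bar\partial\widetilde\varphi|\leq Cr^3y^{-4}$. Integrating over this square gives the result.
\end{proof}

\subsection{The conservation law}
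We introduce the empty states, the occupied states and their Kronecker product:
\[
p(t)=\Psi(t)(I-\Pi),\qquad h(t)=\Psi(t)\Pi,\qquad \Phi(t)=p(t)\otimes\overline{h(t)}.
\]
The norm $\|\Phi(t)\|$ does not depend on $t$. We set $\cR(t,s)=2\im\langle\Phi(s),\Phi(t)\rangle$.

We fix a real function $\chi\in C_c^\infty((0,2))$ with $\int\chi^2=1$, and write $\chi_r(t)=r^{-1/2}\chi(t/r)$ and $m_\chi=\int t\chi(t)^2\dd t$.

\begin{prop}\label{prop:ward}
Let $1\leq T\leq1/(2\omega)$ and $\ell=T^{1/4}$. There is a real function $k$, smooth on $\{0\leq s\leq t\}$ and supported in $\{c\ell\leq t\leq2T\}$, such that
\begin{equation}\label{kbound}
k(t,t)=0,\qquad |\partial^\alpha k(t,s)|\leq C_\alpha t^{-2-|\alpha|},
\end{equation}
and such that the kernel
\begin{equation}\label{Ksplit}
K(t,s)=\frac{\chi_\ell(t)\chi_\ell(s)-\chi_T(t)\chi_T(s)}{t-s}+k(t,s)
\end{equation}
satisfies
\[
\iint_{0<s<t}K\,\E\cR\dd s\dd t=-\frac{2\kappa^2}\pi m_\chi(T-\ell)+\tO(1).
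\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:ward}]
\emph{Step one: the response function.} Let $(e_n)$ be an orthonormal basis of the real space of Hermitian matrices. For a matrix $O$, we write $O^t=\Psi(t)^*O\Psi(t)$. Since $\sum_ne_nOe_n=(\tr O)I$, we have
\[
\sum_n\tr(\Pi e_n^te_n^s)=\big(\langle p(s),p(t)\rangle+\langle h(s),h(t)\rangle\big)\overline{\langle h(s),h(t)\rangle}.
\]
Hence $\cR=-i\sum_n\tr(\Pi[e_n^t,e_n^s])$. For a Hermitian matrix $O$, let $\cR_O$ be the same sum with $e_n^t$ replaced by $(i[O,e_n])^t$. It is linear in $O$, and $\partial_t\cR=\cR_{H(t)}$. Since the map $e\mapsto i[O,e]$ is antisymmetric, we also have $\partial_s\cR=-\cR_{H(s)}$.

Put $\sigma(t)=\sin(\omega t)/\omega$. By \eqref{circle}, $\sigma(t-s)H(0)=\sigma(t)H(s)-\sigma(s)H(t)$. Therefore
\begin{equation}\label{insert}
\cR_{H(0)}=-\frac{\sigma(t)\partial_s\cR+\sigma(s)\partial_t\cR}{\sigma(t-s)}.
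\end{equation}

\emph{Step two: Gaussian integration by parts.} The coordinates $B_n=\tr(Be_n)$ are standard Gaussian variables, independent of each other and of $A$. The projector $\Pi$ depends only on $A$, and $\partial H(s)/\partial B_n=\kappa\sigma(s)e_n$. If $O$ depends only on $A$, Duhamel's formula thus gives
\[
\E\big[B_n\tr(\Pi O^t)\big]=-i\kappa\int_0^t\sigma(s)\,\E\tr\big(\Pi[O^t,e_n^s]\big)\dd s .
\]
Let $X(t)=\E\tr(\Pi H(t)^t)=X(0)+W(t)$. Then $X'=\E\tr(\Pi\dot H^t)$ and $X''+\omega^2X=\E\tr(\Pi(i[H,\dot H])^t)$. Moreover,
\[
\kappa B=\omega^2\sigma H+\sigma'\dot H,\qquad [H,\dot H]=\kappa[H(0),B].
\]
We take $O=e_n$, then $O=i[H(0),e_n]$, and sum over $n$. With $q=\sigma(s)/\sigma(t)$ and $\mu=\sigma'/\sigma$, and using \eqref{insert}, we obtain the exact identities
\begin{align}
\omega^2X+\mu X'&=\kappa^2\int_0^tq\,\E\cR\dd s,\label{id1}\\
\frac{X''+\omega^2X}{\sigma^2}&=-\kappa^2\int_0^t\frac{q\,\partial_s\E\cR+q^2\,\partial_t\E\cR}{\sigma(t-s)}\dd s.\label{id2}
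\end{align}

\emph{Step three: the test functions.} Set
\[
w(t)=\int_0^t(\chi_\ell^2-\chi_T^2),\qquad \beta=-\frac{w''}2+2\mu w'-3\Big(\mu^2+\frac{\omega^2}2\Big)w .
\]
The function $w$ is supported in $[c\ell,2T]$, with $|w^{(n)}(t)|\leq C_nt^{-n}$ and $\int w=m_\chi(T-\ell)$. We integrate \eqref{id2} against $w$ and \eqref{id1} against $\beta$, and we apply the divergence theorem on $\{0<s<t\}$. There is no boundary term. Indeed, $q=0$ at $s=0$, while near the diagonal $(q-q^2)/\sigma(t-s)$ is bounded and $\cR(t,t)=0$. We find
\begin{equation}\label{sumrule}
\kappa^2\iint_{0<s<t}K\,\E\cR=\int\Big(\frac w{\sigma^2}(X''+\omega^2X)+\beta(\omega^2X+\mu X')\Big)\dd t,
\end{equation}
where
\begin{equation}\label{Kdef}
K=\partial_s\Big(\frac{w(t)q}{\sigma(t-s)}\Big)+\partial_t\Big(\frac{w(t)q^2}{\sigma(t-s)}\Big)+\beta(t)q .
\end{equation}
We check in Appendix~\ref{app} that $K$ has the form \eqref{Ksplit}, with $k$ as in \eqref{kbound}.

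We now insert $X=X(0)+W$ in \eqref{sumrule}. After integrations by parts, the contribution of $W$ is at most $C\int_{c\ell}^{2T}t^{-4}W\dd t$, which is $\tO(1)$ by Lemma~\ref{lem:apriori}. Since $-\mu'=\sigma^{-2}=\mu^2+\omega^2$, the contribution of $X(0)$ is
\[
\omega^2X(0)\int\Big(\frac w{\sigma^2}+\beta\Big)=\frac32\,\omega^4X(0)\int w .
\]
Finally, $\omega^4=\kappa^4/N^2$, and \eqref{rigid} gives $X(0)=N^2\int_{-2}^0E\varrho(E)\dd E+\tO(N)=-\frac4{3\pi}N^2+\tO(N)$.
\end{proof}

\subsection{Identification of the inversions}
For $T\geq1$, let $\overline W(T)=\sup_{1\leq t\leq T}\frac1t\int_0^tW$.

\begin{prop}\label{prop:main}
For $1\leq T\leq1/(2\omega)$, we have
\[
\int\chi_T^2\,\E\cI\dd t=\frac{\kappa^2}{\pi^2}m_\chi T+\tO\Big(\big(T+\overline W(2T)\big)^{7/8}\Big).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Set $L=(T+\overline W(2T))^{1/2}$ and $\lambda(t)=1+W(t)/L^2$. Then $\int_0^t\lambda\leq Ct$ for $c\leq t\leq2T$. By Lemma~\ref{lem:apriori}, $L\lesssim T$, so that $\ell^{-1}\lesssim L^{-1/4}$.

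\emph{Step one: a partition of the frequencies.} Let $\eta=L^{-1/2}$. Choose a nonnegative $\varphi\in C_c^\infty((-1,1))$ whose integer translates sum to $1$. For $j\in\mathbb Z$, set
\[
\varphi_j(E)=\varphi\big(\eta^{-1}\operatorname{arsinh}(E/L)-j\big),\qquad Y_j=L\cosh(\eta j),\qquad y_j=\eta Y_j\geq1 .
\]
Lemma~\ref{lem:freq} applies to $\varphi_j$ with $y=y_j$. Note that $\sum_jY_j^{-a}\leq C_a\eta^{-1}L^{-a}$ for $a>0$. We define
\[
\Phi_{ij}=\varphi_i(D)p\otimes\overline{\varphi_j(D)h}.
\]
Let $\Phi_+$, $\Phi_0$ and $\Phi_-$ be the sums of the $\Phi_{ij}$ over $i-j\geq3$, $|i-j|\leq2$ and $i-j\leq-3$ respectively. All derivatives of $\Psi$ are bounded on $\R$, so these series converge uniformly and $\Phi=\Phi_++\Phi_0+\Phi_-$.

If $\pm(i-j)\geq3$, the spectrum of $\Phi_{ij}$ lies in $\pm[c(y_i+y_j),\infty)$. By Lemma~\ref{lem:freq} and \eqref{rigid}, $\nn{\varphi_j(D)\Psi}_4\lesssim\min(y_j,N)^{1/2}$ at all times. Since $y_i+y_j\geq\sqrt{y_iy_j}$, it follows that
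\begin{equation}\label{osc}
\sum_{i,j}\frac{\sup_t\nn{\Phi_{ij}(t)}_2}{y_i+y_j}\lesssim\Big(\sum_j\min(1,N/y_j)^{1/2}\Big)^2\lesssim\eta^{-2}=L .
\end{equation}

\emph{Step two: the norms of $\Phi_0$ and $\Phi_-$.} We claim that, for $t\geq0$,
\begin{equation}\label{norms}
\nn{\Phi_0(t)}_2+\Big|\nn{\Phi_-(t)}_2-\big(\E\cI(t)\big)^{1/2}\Big|\lesssim L^{3/4}\lambda(t)^{1/2}.
\end{equation}
Let $\Phi_0^\flat$ and $\Phi_-^\flat$ be defined like $\Phi_0$ and $\Phi_-$, with $D$ replaced by $H(t)$. Only pairs with $i\leq j+2$ occur in these sums. For fixed $i$, any sum of terms $\varphi_j(H)h$ with $j\geq i-2$ has squared norm at most
\[
\sum_{E_m\geq-CY_i}n_m\lesssim Y_i+\sqrt{\cW},
\]
by \eqref{rigid} and \eqref{count}. Its norm $\nn{\cdot}_4$ is thus $\lesssim Y_i^{1/2}\lambda^{1/4}$. In the same way, for fixed $j$, any sum of terms $\varphi_i(H)p$ with $i\leq j+2$ has norm $\lesssim Y_j^{1/2}\lambda^{1/4}$. We write each factor of $\Phi_{ij}$ as its counterpart with $H(t)$ plus the error of Lemma~\ref{lem:freq}, and we use the Cauchy--Schwarz inequality. This gives
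\[
\nn{\Phi_0-\Phi_0^\flat}_2+\nn{\Phi_--\Phi_-^\flat}_2\lesssim\lambda^{1/4}\sum_j\frac{Y_j^{1/2}}{y_j}+\Big(\sum_j\frac1{y_j}\Big)^2\lesssim L^{1/2}\lambda^{1/4}.
\]

Call two levels $m,m'$ \emph{neighbours} if $|\operatorname{arsinh}(E_m/L)-\operatorname{arsinh}(E_{m'}/L)|\leq4\eta$. Let $\mathcal N$ be the sum of $(1-n_m)n_{m'}$ over all ordered pairs of neighbours, including $m=m'$. We expand in the eigenbasis of $H(t)$, using $|u_m^*p|^2=1-n_m$ and $|u_m^*h|^2=n_m$, and obtain
\[
\|\Phi_0^\flat\|^2\leq\mathcal N,\qquad \cI-\mathcal N\leq\|\Phi_-^\flat\|^2\leq\cI .
\]
There are $\tO(\eta^2L^2)$ pairs of neighbours with $E_{m'}<0\leq E_m$. For the other pairs, $(1-n_m)n_{m'}\leq x_m+x_{m'}$. A level $m$ has $\tO(\eta(L+|E_m|))$ neighbours. With \eqref{count}, we get $\mathcal N\lesssim\eta(L^2+\cW)$. Hence $\E\mathcal N\lesssim L^{3/2}\lambda$, and \eqref{norms} follows.

\emph{Step three: the singular part of $K$.} Let $r\in\{\ell,T\}$ and $f=\chi_r\Phi$. Plancherel's formula and the identity $\int_0^\infty\sin(E\tau)\tau^{-1}\dd\tau=\frac\pi2\operatorname{sgn}E$ give
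\begin{equation}\label{hilbert}
\iint_{s<t}\frac{\chi_r(t)\chi_r(s)}{t-s}\,\cR\dd s\dd t=-\pi\|\Phi(0)\|^2+2\pi\|\one_{D<0}f\|^2_{L^2(\R)} .
\end{equation}
We write
\[
\one_{D<0}f-\chi_r\Phi_-=\one_{D<0}(\chi_r\Phi_0)+\one_{D<0}(\chi_r\Phi_+)-\one_{D\geq0}(\chi_r\Phi_-).
\]
In the last two terms, only the frequencies of $\chi_r$ of modulus at least $c(y_i+y_j)$ contribute to the term $\Phi_{ij}$. This part of $\chi_r$ has $L^2$ norm at most $C/(r(y_i+y_j))$. By \eqref{osc}, these two terms are $\tO(L/\ell)=\tO(L^{3/4})$ in $L^2(\mathrm d\mathbb P\dd t)$. By \eqref{norms}, the first term obeys the same bound. Lemma~\ref{lem:inv} gives $\int\chi_r^2\,\E\cI\lesssim L^2$. Using \eqref{norms} again, we conclude that
\begin{equation}\label{neg}
\E\|\one_{D<0}f\|^2_{L^2(\R)}=\int\chi_r^2\,\E\cI\dd t+\tO(L^{7/4}).
\end{equation}

\emph{Step four: the regular part of $K$.} A bounded function with spectrum outside $(-y,y)$ has an antiderivative given by convolution with a kernel of $L^1$ norm at most $C/y$. By \eqref{osc}, we can therefore write $\Phi=\Phi_0+\partial_t\Xi$ with $\sup_t\nn{\Xi(t)}_2\lesssim L$. We insert this decomposition on both sides of
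\[
\E\iint_{0<s<t}k(t,s)\langle\Phi(s),\Phi(t)\rangle\dd s\dd t
\]
and we use \eqref{kbound} and \eqref{norms}.

The term with two factors $\Phi_0$ is
\[
\lesssim L^{3/2}\int_{c\ell}^{2T}t^{-2}\int_0^t\big(\lambda(s)+\lambda(t)\big)\dd s\dd t\lesssim L^{3/2},
\]
as one sees by a dyadic decomposition in $t$. In each of the two mixed terms, we integrate by parts once. The diagonal does not contribute, because $k(t,t)=0$. We are left with $k(t,0)$, $\partial_sk$ and $\partial_tk$, and with the bound $\tO(L^{7/4}/\ell)$. In the term with two factors $\partial_t\Xi$, we integrate by parts in $s$ and then in $t$. It is
\[
\lesssim L^2\Big(\iint|\partial_t\partial_sk|+\int|\partial_tk(t,0)|\dd t+\int|(\partial_sk)(t,t)|\dd t\Big)\lesssim\frac{L^2}{\ell^2}\lesssim L^{3/2}.
\]
Hence $\iint k\,\E\cR=\tO(L^{7/4})$.

\emph{Step five: conclusion.} The first term on the right of \eqref{hilbert} is the same for $r=\ell$ and $r=T$. Proposition~\ref{prop:ward}, \eqref{neg} and Step four thus yield
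\[
2\pi\int(\chi_\ell^2-\chi_T^2)\,\E\cI\dd t=-\frac{2\kappa^2}\pi m_\chi(T-\ell)+\tO(L^{7/4}).
\]
By Lemmas~\ref{lem:inv} and~\ref{lem:apriori}, $\int\chi_\ell^2\,\E\cI\lesssim\ell^2\leq L$. This completes the proof.
\end{proof}

\subsection{The absorbed energy}

\begin{proof}[Proof of Theorem~\ref{th:kubo}]
\emph{Step one: linear growth.} Choose $\chi$ with no zero in $[\frac12,1]$. Proposition~\ref{prop:main}, Lemma~\ref{lem:inv} and \eqref{nu} bound the mean of $W$ over $[T/2,T]$. Summing over dyadic intervals, and using Lemma~\ref{lem:apriori} on $[0,1]$, we get
\[
\overline W(T)\leq CT+\tO\Big(\big(T+\overline W(2T)\big)^{7/8}\Big),\qquad 1\leq T\leq\frac1{2\omega}.
\]
We start from $\overline W(T)\lesssim T^2$. Since $2\,(7/8)^6<1$, six iterations give $\overline W(T)\lesssim T$ for $1\leq T\leq c/\omega$. After decreasing $c$, the remainders in the inequality above and in Proposition~\ref{prop:main} are $\tO(T^{7/8})$ in this range. The powers of $\ln N$ involved do not depend on $\chi$. We fix $C_0$ so large that these remainders are $o(T)$ for the sequences $T$ of the theorem. For these sequences, $\overline W(2T)\leq CT$ and, for every $\chi$,
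\begin{equation}\label{unfolded}
\int\chi_T^2\;\E\sum_m\nu(E_m)x_m\dd t=\frac{\kappa^2}{\pi^2}m_\chi T+o(T).
\end{equation}

\emph{Step two: far levels.} Fix $\zeta\in(0,1)$. We show that
\begin{equation}\label{far}
\sup_{0\leq t\leq2T}\E\sum_{|E_m|>\zeta N}|E_m|x_m=o(T).
\end{equation}
Let $\theta(E)=\theta_0(E/N)$, where $\theta_0\in C_c^\infty((\zeta/2,4))$ equals $1$ on $[\zeta,3]$. Write $H(t)=\sum_\pm H_\pm e^{\pm i\omega t}$, where $H_\pm=\frac12\sqrt N(A\mp iB)$ has operator norm at most $3N$ outside a negligible event. Applying $\theta(D)$ to the equation $Dh=Hh$, we find
\[
(D-H)\theta(D)h=\frac\omega N\sum_\pm H_\pm e^{\pm i\omega t}\,\theta_\pm(D)h,\qquad \theta_\pm=\frac N\omega\big(\theta(\cdot\mp\omega)-\theta\big).
\]
Lemma~\ref{lem:freq} applies to $\theta$ and $\theta_\pm$ with $y=N$. For large $N$, these functions are supported in $\{E\geq\zeta N/3\}$. Hence $\nn{\theta_\pm(D)h}_2\leq C_\zeta(W/N)^{1/2}+\tO(1/N)$, and $\theta(H)h=0$ at $t=0$. Duhamel's formula gives, for $0\leq t\leq2T$,
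\[
\nn{\theta(H(t))h(t)}_2\leq C_\zeta\,\omega\int_0^t(W/N)^{1/2}+\tO(1/N)\leq C_\zeta\,\omega T\,(T/N)^{1/2}+\tO(1/N).
\]
Up to a negligible term, the levels above $\zeta N$ contribute at most $3N\nn{\theta(H)h}_2^2$ to \eqref{far}. This is $o(T)$ because $\omega T\to0$. The levels below $-\zeta N$ are treated in the same way, with $p$ in place of $h$.

\emph{Step three: conclusion.} We combine \eqref{nu}, \eqref{unfolded} and \eqref{far}, and let $N\to\infty$ and then $\zeta\to0$. For every real $\chi\in C_c^\infty((0,2))$, we obtain
\[
\int\chi(t)^2\,\frac{W(Tt)}T\dd t\longrightarrow\frac{\kappa^2}\pi\int t\chi(t)^2\dd t .
\]
Since $W\geq0$, we may approximate $\one_{[\epsilon,1]}$ from above and from below by functions $\chi^2$. Finally,
\[
\frac1T\int_0^\epsilon W(Tt)\dd t\leq\frac{\epsilon\,\overline W(T)}T\leq C\epsilon
\]
for large $N$. Letting $\epsilon\to0$, we find $T^{-2}\int_0^TW\to\kappa^2/(2\pi)$.
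\end{proof}

\appendix
\section{Computations on the kernel}\label{app}

We prove that the kernel \eqref{Kdef} satisfies \eqref{Ksplit} and \eqref{kbound}. Put $\tau=t-s$, $\mathsf s=\sigma(\tau)$, $\mathsf c=\cos\omega\tau$ and $\mu=\mu(t)$. The addition formula gives $q=\mathsf c-\mu\mathsf s$, as well as
\[
\partial_s\Big(\frac q{\mathsf s}\Big)=\frac1{\mathsf s^2},\qquad
\partial_t\Big(\frac{q^2}{\mathsf s}\Big)=-\frac{q^2(\mathsf c+2\mu\mathsf s)}{\mathsf s^2}=-\frac{\mathsf c^3}{\mathsf s^2}+3\mu^2\mathsf c-2\mu^3\mathsf s .
\]
Therefore
\[
K=w'(t)\frac{q^2}{\mathsf s}+w(t)\Big(\frac{1-\mathsf c^3}{\mathsf s^2}+3\mu^2\mathsf c-2\mu^3\mathsf s\Big)+\beta(t)q .
\]
The functions $q^2/\mathsf s-1/\tau$ and $(1-\mathsf c^3)/\mathsf s^2$ are smooth up to $\tau=0$, where they take the values $-2\mu$ and $3\omega^2/2$. By the choice of $\beta$, the function $K-w'(t)/\tau$ is thus smooth and equals $-w''(t)/2$ on the diagonal. Since $w'=\chi_\ell^2-\chi_T^2$, the same is true of
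\[
\frac{\chi_\ell(t)\chi_\ell(s)-\chi_T(t)\chi_T(s)-w'(t)}{\tau}.
\]
The difference $k$ of these two functions is therefore smooth and vanishes on the diagonal. It is supported in $\{c\ell\leq t\leq2T\}$, where $\omega t\leq1$.

For the estimates, fix $r\in[c\ell,2T]$ and set $t=rt'$, $s=rs'$, with $\frac12\leq t'\leq1$ and $0\leq s'\leq t'$. Then $r^2k$ is given by the same formulas, with $\omega$ replaced by $\omega r\in(0,1]$ and with $w$, $\chi_\ell$, $\chi_T$ replaced by $w(r\,\cdot)$, $\sqrt r\chi_\ell(r\,\cdot)$, $\sqrt r\chi_T(r\,\cdot)$. The first of these functions has uniformly bounded derivatives on $[\frac12,1]$. The second and third contribute only when $r$ is comparable to $\ell$ and to $T$ respectively, and they then have uniformly bounded derivatives on $[0,1]$. All derivatives of $r^2k(rt',rs')$ are thus uniformly bounded, which is \eqref{kbound}.

\end{document}
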